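\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Risk}{\mathcal R}
\newcommand{\LA}{\widehat\theta_{\mathrm{LA}}}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\dto}{\overset{d}{\to}}
\allowdisplaybreaks

\title{Long Interventions in Spatio-temporal Causal Inference:\\[4pt]
\large Valid Intervals, Optimal Weights, and the Limits of Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the effect of a stochastic intervention lasting $M$ periods, estimated from one time series of $T$ point patterns with unrestricted spillover and carryover. The central limit theorem of Papadogeorgou, Imai, Lyall and Li for this problem has an incorrect variance when $M\ge2$. We give a computable variance estimator that is asymptotically conservative, and that is asymptotically exact when $M$ grows and the variance grows exponentially with it. We also give confidence intervals that require no convergence of the variance. We then determine how large $M$ can be. If the one-period likelihood ratios are bounded by $\Gamma$, uniformly consistent estimation is possible if and only if $\Gamma^M/T\to0$. Throughout this range, as $M\to\infty$, the minimax mean squared error for an average count in $[0,\bar y]$ is asymptotic to $(\bar y/2)^2\,\Gamma^{M+1}/\{(\Gamma-1)T\}$. Inverse probability weighting does not attain this constant. A new estimator, whose weight on each outcome also uses the next period's treatment, does. Finally, for independent and identically distributed assignments, including Poisson designs with unbounded likelihood ratios, we find the minimax rate exponent and the thresholds on $M/\log T$ for consistency and for normal approximation.
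\end{abstract}

\section{Introduction}

An air campaign, a policing strategy, or a ban on crop spraying is kept in place for days or weeks, and its effects may travel far and last long. \citet{pill} showed how to define the effects of such policies from a single time series of maps without modelling spillover or carryover. Their main theorem states that an inverse probability weighting (IPW) estimator for an intervention over $M$ periods is asymptotically normal when $M$ is fixed and the number of periods $T$ grows. The framework has since been extended to heterogeneous effects, stabilized weights, and mediation \citep{zhou,muk}.

Two difficulties remain. One is inference. When $M\ge2$, the period-specific estimation errors share treatments and are not martingale differences, so the variance in that theorem is incorrect (Section~\ref{sec:example}). \citet{dh} identified the same gap in the work of \citet{bs}, and proved central limit theorems that include the missing covariances and allow diverging lags. Their application uses an oracle variance, which depends on unobserved potential outcomes. \citet{ld} show that autocorrelation-consistent variance estimators are conservative, for a nonrandom estimand and under finite or decaying carryover. We will see that this can fail in the present setting. The other difficulty is that $M$ need not be small. The original application takes $M$ up to 30 with $T=469$, and the existing theory does not say what any method could achieve there.

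This paper addresses both difficulties. First, we construct a computable variance estimator and valid confidence intervals under arbitrary carryover (Section~\ref{sec:inference}). The length $M$ may grow with $T$, and the likelihood ratios need only have a moment of order greater than two. One of the intervals requires no convergence of the variance. Under the bounded overlap assumption of \citet{pill}, with bound $\Gamma$, that interval is valid and shrinks to a point whenever $\Gamma^M=o(T)$.

Second, we show that this range cannot be enlarged, and we find the exact minimax constant as $M\to\infty$ within it (Section~\ref{sec:optimal}). The worst-case mean squared error of IPW is too large by a factor of at least $1+1/\Gamma$. The optimum is attained by a \emph{look-ahead} estimator, which discounts an outcome when the next treatment also resembles the intervention. A randomized version of it satisfies a central limit theorem uniformly over all designs and potential outcomes allowed by the assumptions. To our knowledge, the estimator and the constant are new.

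Finally, for a given design with independent and identically distributed assignments, we determine the minimax rate exponent for every limit of $M/\log T$ (Section~\ref{sec:thresholds}). This also shows that the moment condition in our first theorem reaches the threshold at which the usual normal approximation breaks down.

Our analysis draws on several literatures. The martingale we use is the projection of \citet{gordin}, as in \citet{dh}, and the normal limit for fixed $M$ is covered by their results. Their general bound for comparing variances carries a factor $M^3$; using the product form of the weights, we obtain a bound without it, and for a computable statistic. Minimax problems with bounded potential outcomes have been studied for static experiments by \citet{hull} and \citet{dl}, while \citet{hu} optimizes the design of a switchback experiment for the IPW estimator. The exponential cost of the horizon is familiar from off-policy evaluation with independent trajectories \citep{ku}, as is the use of rejection sampling \citep{dudik}. Our two thresholds are those known for importance sampling \citep{cd} and for sums of independent random exponentials \citep{bbm}. Here the weights overlap, the estimand is random, and the lower bounds apply to all estimators.

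\section{Motivating Example: A Week of Fewer Airstrikes}
\label{sec:example}

Suppose that the airstrikes on different days are independent Poisson patterns with intensity $\lambda$, averaging five per day. The intervention uses intensity $0.8\lambda$ for $M=7$ days. Whatever the airstrikes, one attack occurs each day at a fixed point in the interior of the region of interest. All the assumptions of Theorem~1 of \citet{pill} hold.

The daily likelihood ratios $L_t$ are independent and bounded, with mean one and second moment $\chi=\exp(0.2)$. With a compactly supported kernel of small bandwidth, the IPW estimator is the average of the products $\rho_t=L_{t-M+1}\cdots L_t$. This sequence is stationary and $(M-1)$-dependent, and $\mathrm{Cov}(\rho_t,\rho_{t+d})=\chi^{M-|d|}-1$ for $|d|<M$. The estimator is therefore asymptotically normal at rate $\sqrt T$ with variance
\begin{equation}
\sum_{|d|<M}\big(\chi^{M-|d|}-1\big)\approx16.65. \label{eq:example}
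\end{equation}
The cited theorem gives only the term $d=0$, which is $3.06$, and the accompanying variance bound is $\chi^M\approx4.06$. The nominal 95\% IPW interval has limiting coverage of about 67\%. For any $\chi>1$, the ratio of the sum in \eqref{eq:example} to $\chi^M$ tends to $(\chi+1)/(\chi-1)$ as $M\to\infty$. Other choices of $\chi$ and $M$ thus bring the coverage arbitrarily close to zero.

\section{Causal Inference Framework}

We adopt the design-based framework of \citet{pill}, with shorter notation.

\subsection{The Setup}

At time $t=1,\dots,T$, the treatment $W_t$ is a finite point pattern in a planar region $\Omega$. For each treatment path $\bar w_t=(w_1,\dots,w_t)$, the potential outcome $Y_t(\bar w_t)$ is also a point pattern. It may depend on $\bar w_t$ in any measurable way, and the same is true of time-varying covariates. All potential outcomes and covariates are held fixed. We write $\F_t=\sigma(W_1,\dots,W_t)$ and $E_t=E(\cdot\mid\F_t)$.

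Fix a region $B\subset\Omega$ with nonempty interior. Let $N_t(\bar w_t)$ be the number of points of $Y_t(\bar w_t)$ in $B$, and let $N_t=N_t(\overline W_t)$ be the observed count.

\subsection{Causal Estimands}

A stochastic intervention is a distribution $F$ on point patterns, applied independently for $M$ consecutive periods. With $n=T-M+1$, define
\[
\theta_t(F)=\int N_t(\overline W_{t-M},w_{t-M+1},\dots,w_t)\prod_{j=t-M+1}^t dF(w_j),
\qquad
\theta(F)=\frac1n\sum_{t=M}^T\theta_t(F).
\]
We call $\theta=\theta(F)$ the \emph{average outcome}. The \emph{effect} of replacing $F'$ by $F''$ is $\tau=\theta(F'')-\theta(F')$. Both are random, because they depend on the treatments preceding each window. From now on, unrestricted sums over $s$ and $t$ run over $\{M,\dots,T\}$. In asymptotic statements, $T\to\infty$ and $M=M_T\le T/2$. Unless declared fixed, the design and potential outcomes may also change with $T$.

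\section{Estimation and Inference}
\label{sec:inference}

This section states our assumptions, defines the point and variance estimators, and gives their asymptotic properties. Proofs are collected in Appendix~\ref{app}.

\subsection{The Assumptions}

\begin{assumption}[Unconfoundedness]\label{a:unconf}
Given the past treatments and all potential outcomes and covariates, $W_t$ has distribution $e_t$, a known function of the observed history.
\end{assumption}

\begin{assumption}[Bounded counts]\label{a:bounded}
There is a positive integer $\bar y$ such that $N_t(\bar w_t)\le\bar y$ for all $t$ and $\bar w_t$.
\end{assumption}

For each intervention considered, we require $F\ll e_t$ at every history, and write $L_t=(dF/de_t)(W_t)$. Then $E_{t-1}L_t=1$. We use two forms of overlap, whose constants do not depend on $T$.

\begin{assumption}[Moment overlap]\label{a:moment}
There are $r\in(2,4]$ and $\kappa>1$ such that $E_{t-1}L_t^r\le\kappa$ for all $t$.
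\end{assumption}

\begin{assumption}[Bounded overlap]\label{a:overlap}
There is a known $\Gamma>1$ such that $L_t\le\Gamma$ for all $t$.
\end{assumption}

Assumption~\ref{a:overlap} is the condition of \citet{pill}, and implies Assumption~\ref{a:moment} with $\kappa=\Gamma^{r-1}$. The weaker condition matters for Poisson processes. If the intervention intensity exceeds the design intensity on a set of positive area, then $L_t$ is unbounded. All its moments are nevertheless finite when the ratio of intensities is bounded.

\subsection{The Estimators}

Let $\rho_t=\prod_{j=t-M+1}^tL_j$, and use primes for the weights belonging to $F'$ and $F''$. We treat the two estimands together by setting
\[
(\vartheta,Z_t)=(\theta,\ \rho_tN_t)\qquad\text{or}\qquad(\vartheta,Z_t)=\big(\tau,\ (\rho_t''-\rho_t')N_t\big).
\]
The IPW estimator is $\widehat\vartheta=n^{-1}\sum_tZ_t$. Changing measure in each of the $M$ periods gives $E_{t-M}(\rho_tN_t)=\theta_t(F)$. Hence $\vartheta=n^{-1}\sum_t\vartheta_t$, where $\vartheta_t=E_{t-M}Z_t$.

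To describe the variance, we collect the contributions of the treatment at time $j$ to all windows containing it. With $Z_t=0$ for $t\notin\{M,\dots,T\}$, let
\begin{equation}
D_j=\sum_{t=j}^{j+M-1}(E_jZ_t-E_{j-1}Z_t),\qquad V=\sum_{j=1}^TE_{j-1}D_j^2. \label{eq:DV}
\end{equation}
The $D_j$ are martingale differences, and $n(\widehat\vartheta-\vartheta)=\sum_jD_j$. The quantity $V$ depends on unobserved potential outcomes. We estimate it by
\begin{equation}
\widehat V=\sum_{|s-t|<M}Z_sZ_t+\sum_{0<t-s<M}C_{st}. \label{eq:Vhat}
\end{equation}
For the average outcome, $C_{st}=0$. For the effect,
\[
C_{st}=(\rho_s'+\rho_s'')N_s^2+(\rho'_{s|t}\,\rho_t''+\rho''_{s|t}\,\rho_t')N_t^2,
\qquad \rho_{s|t}=\prod_{j=s-M+1}^{t-M}L_j .
\]
When $M=1$, this reduces to the variance bound of \citet{pill}. We write $\widehat V_+=\max(\widehat V,0)$.

\subsection{The Asymptotic Properties of the IPW Estimator}

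Let $\Phi$ be the standard normal distribution function, and let $z_\alpha=\Phi^{-1}(1-\alpha/2)$ for $\alpha\in(0,1)$.

\begin{theorem}[Inference for Interventions of Growing Length]\label{thm:main}
Suppose that Assumptions~\ref{a:unconf}--\ref{a:moment} hold.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For all $M\le T$, there is a random variable $U\ge0$ with $EU\le8\bar y^2MT$ such that
\[
\|\widehat V-V-U\|_{r/2}\le C\,\bar y^2\,(T\kappa^M)^{2/r},
\]
where $C$ depends only on $r$ and $\kappa$.
\end{enumerate}
Now let $s_T>0$ be any constants satisfying
\begin{equation}
\bar y^{\,r}\,T\kappa^M=o(s_T^r), \label{eq:lyap}
\end{equation}
where $\bar y$ may depend on $T$.
\begin{enumerate}[label=(\alph*),leftmargin=*,start=2]
\item If $V/s_T^2\pto1$, then $n(\widehat\vartheta-\vartheta)/s_T\dto N(0,1)$. The interval $\widehat\vartheta\pm z_\alpha\widehat V_+^{1/2}/n$ has asymptotic coverage at least $1-\alpha$. If also $\bar y^2MT=o(s_T^2)$, then $\widehat V/V\pto1$ and the coverage tends to $1-\alpha$.
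\item With no condition on $V$, the interval
\begin{equation}
\widehat\vartheta\ \pm\ \frac1n\left\{(\widehat V_++s_T^2)\log\frac{\widehat V_++s_T^2}{\alpha^2s_T^2}\right\}^{1/2} \label{eq:mixture}
\end{equation}
has asymptotic coverage at least $1-\alpha$.
\end{enumerate}
Under Assumption~\ref{a:overlap}, the choice $s_T^2=\bar y^2T\Gamma^M$ satisfies \eqref{eq:lyap} whenever $\Gamma^M=o(T)$. The interval \eqref{eq:mixture} then has length $O_p(\bar y\sqrt{\Gamma^M/T})$.
\end{theorem}

Part (a) says that the excess $U$ of the variance estimator grows only linearly in $M$. The variance itself typically grows exponentially, as in \eqref{eq:example}. The usual conservativeness of design-based inference then disappears for long interventions. Part (c) uses the normal mixture boundary of \citet{robbins}, and allows the variance to depend on the treatment path in any way.

\begin{remark}[The correction is needed for effects]
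Let $M=2$. Let the $W_t$ be independent fair choices between two patterns labelled 0 and 1, and let $F'$ and $F''$ be the point masses at 0 and 1. Take $N_t=1\{W_t\ne W_{t-2}\}$ for $t\ge3$. Then $Z_t$ has mean zero, its autocovariances at lags $0,1,2$ are $4,0,-1$, and the later ones vanish. Also $\vartheta_t=1-2W_{t-2}$, so $Z_t-\vartheta_t$ has autocovariances $3$ and $1$ at lags $0$ and $1$, and none beyond. Thus $V/T\pto5$. The first sum in \eqref{eq:Vhat}, divided by $T$, tends to $4$. Any consistent estimator of the long-run variance of $Z_t$ tends to $2$. Both are too small.
\end{remark}

\begin{remark}[Smoothing]
The proof does not use the fact that $N_t$ is an integer. It therefore applies to kernel-smoothed counts with any bandwidth, with the estimand smoothed in the same way, provided that $\bar y$ bounds the smoothed counts. If the kernel vanishes beyond distance $b$, the smoothed and unsmoothed average outcomes differ by at most the average outcome in the $b$-neighborhood of the boundary of $B$.
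\end{remark}

\section{Optimal Estimation and the Longest Estimable Intervention}
\label{sec:optimal}

We now ask whether any method can improve on IPW, or reach beyond $\Gamma^M=o(T)$. We consider the average outcome $\theta$, with $F$ and $\bar y$ fixed. Write
\[
\sigma=\frac{\bar y}2,\qquad v=\Gamma+\Gamma^2+\dots+\Gamma^M,\qquad c=\frac{\Gamma^{M+1}}{\Gamma-1}=v+\frac\Gamma{\Gamma-1}.
\]

\subsection{The Look-ahead Estimator}

Large weights come in clusters, and the outcomes within a cluster may simply repeat one another. IPW then gives too much influence to long clusters. To correct this, set $L_{T+1}=1$ and define
\begin{equation}
\LA=\sigma+\frac1n\sum_t\rho_t\,\frac{\Gamma-L_{t+1}}{\Gamma-1}\,(N_t-\sigma). \label{eq:LA}
\end{equation}
The extra factor is nonnegative and has conditional mean one given $\F_t$, so it introduces no bias.

The factor is explained by a randomized version of the estimator. Given the data, draw independent $A_j\in\{0,1\}$ with mean $L_j/\Gamma$ for $j\le T+1$. Draw also independent signs $\epsilon_t\in\{-1,1\}$ with mean $(N_t-\sigma)/\sigma$. Define
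\begin{equation}
\widetilde\theta=\sigma+\frac{\sigma c}n\sum_tI_t\epsilon_t,\qquad I_t=A_{t-M+1}\cdots A_t\,(1-A_{t+1}). \label{eq:rand}
\end{equation}
The $A_j$ are the acceptance indicators of rejection sampling from $F$. The estimator $\widetilde\theta$ keeps only the \emph{last} outcome of each run of at least $M$ acceptances. Its conditional expectation given the data is $\LA$.

\begin{theorem}[Risk Bound and Uniform Asymptotic Normality]\label{thm:upper}
Suppose that Assumptions~\ref{a:unconf}, \ref{a:bounded} and \ref{a:overlap} hold.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For all $M\le T$, \ $E(\LA-\theta)^2\le E(\widetilde\theta-\theta)^2\le\sigma^2(c+2M)/n$.
\item If $M\to\infty$ and $\Gamma^M=o(T)$, then
\[
\sup\ \sup_{x\in\mathbb R}\left|P\left(\frac{\widetilde\theta-\theta}{\sigma\sqrt{c/n}}\le x\right)-\Phi(x)\right|\to0,
\]
where the outer supremum is over all designs and potential outcomes satisfying the three assumptions.
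\end{enumerate}
\end{theorem}

Part (b) requires neither convergence nor nondegeneracy of a variance. For point estimation, $\LA$ is preferable to $\widetilde\theta$ under every convex loss, by Jensen's inequality.

\subsection{The Lower Bounds}

For a given design, let $\Risk=\inf_{\widehat\theta}\sup_YE(\widehat\theta-\theta)^2$. The infimum is over all estimators, which may be randomized. The supremum is over all potential outcomes satisfying Assumption~\ref{a:bounded}.

Call the design a \emph{restriction design} if the $W_t$ are independent with a common distribution $e$, and $F=e(\cdot\mid\A)$ for a set $\A$ with $e(\A)=1/\Gamma$. Then $L_t\in\{0,\Gamma\}$, and Assumption~\ref{a:overlap} holds. An example is a Poisson design together with the intervention that bans treatment in one zone and leaves the intensity unchanged elsewhere. Let $a^2=\sum_wF(\{w\})^2\le1$ measure the atoms of $F$.

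\begin{theorem}[Minimax Lower Bounds]\label{thm:lower}
The following hold for every restriction design.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For all $M\le T$,
\[
\frac{\sqrt{\Risk}}\sigma\ \ge\ \frac1{1+\sqrt{T/v}}-a\sqrt{\frac{\Gamma+1}{(\Gamma-1)n}} .
\]
\item If $M\to\infty$ and $\Gamma^M=o(T)$, then for every sequence of estimators and every $x>0$,
\[
\limsup_{T\to\infty}\ \inf_Y\ P\Big(|\widehat\theta-\theta|\le x\sigma\sqrt{v/T}\Big)\le2\Phi(x)-1 .
\]
\end{enumerate}
\end{theorem}

The constant $v$ is the expected waiting time for $M$ consecutive acceptances, so $T/v$ acts as the sample size. Since $c/v\to1$ and $M/v\to0$ as $M\to\infty$, Theorems~\ref{thm:upper} and \ref{thm:lower} give the following conclusions directly.

\begin{corollary}[The Exact Range and Constant]\label{cor}
Consider a restriction design.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\Risk\to0$ if and only if $\Gamma^M/T\to0$.
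\item If $M\to\infty$ and $\Gamma^M/T\to0$, then
\[
\Risk=\{1+o(1)\}\,\frac{\bar y^2}4\,\frac{\Gamma^{M+1}}{(\Gamma-1)\,T}.
\]
The estimator $\LA$ attains this risk. The interval $\widetilde\theta\pm z_\alpha\sigma\sqrt{c/n}$ is asymptotically shortest among intervals of nonrandom length with uniform asymptotic coverage $1-\alpha$.
\item If $M$ is fixed and $F$ has no atoms, then every limit point of $T\Risk/\sigma^2$ lies in $[v,\ v+2M+\Gamma/(\Gamma-1)]$.
\end{enumerate}
\end{corollary}

The upper bounds hold for every design with bounded overlap, so restriction designs are asymptotically least favorable among them. For comparison, consider the centered IPW estimator $\sigma+n^{-1}\sum_t\rho_t(N_t-\sigma)$ under a restriction design with $N_t\equiv\bar y$. The covariances in Section~\ref{sec:example}, with $\chi=\Gamma$, show that its mean squared error is asymptotic to $(1+1/\Gamma)\sigma^2c/T$ in the regime of part (b). Without centering it is four times larger.

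For $M=1$, centered IPW has mean squared error at most $\sigma^2\Gamma/T$, so the lower endpoint $v$ in part (c) is exact. It is also exact to first order as $M\to\infty$. One might therefore expect it to be exact for every $M$. This is false.

\begin{prop}\label{prop:fixed}
Consider a restriction design in which $F$ has no atoms. If $M$ is fixed and $(M-1)(1-2/\Gamma)>2$, then $\liminf_{T\to\infty}T\Risk/\sigma^2>v$.
\end{prop}

\subsection{The Thresholds for a Given Design}
\label{sec:thresholds}

A particular design may permit longer interventions than its overlap bound suggests, or it may have no such bound. Suppose that the $W_t$ are independent with a fixed common distribution $e\ne F$, where $F\ll e$. Assume that $\Lambda(u)=\log EL_t^u$ is finite for all $u>0$, and put $\phi(u)=u\Lambda'(u)-\Lambda(u)$. The function $\phi$ is nondecreasing, and $\phi(1)$ is the Kullback--Leibler divergence of $F$ from $e$.

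\begin{theorem}[Rates and Thresholds]\label{thm:phase}
Suppose also that Assumptions~\ref{a:unconf} and \ref{a:bounded} hold and that $M/\log T\to\gamma\in(0,\infty)$. Let
\[
\beta=1-\min_{1\le u\le2}\frac{1+\gamma\Lambda(u)}u .
\]
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\inf_{\widehat\theta}\sup_YE|\widehat\theta-\theta|=T^{-\beta+o(1)}$, and IPW attains this exponent. If $\gamma\phi(1)<1$, then $\beta>0$. If $\gamma\phi(1)>1$, the minimax risk is bounded away from zero.
\item Let $s_T^2\asymp T\exp\{M\Lambda(2)\}$. If $\gamma\phi(2)<1$, then Assumption~\ref{a:moment} and condition \eqref{eq:lyap} hold for some $r$ and $\kappa$. If $\gamma\phi(2)>1$, the IPW estimator satisfies $n(\widehat\theta-\theta)/s_T\pto0$, so it has no nondegenerate normal limit on this scale.
\end{enumerate}
\end{theorem}

The scale in part (b) is that of the actual variance of IPW when the counts are a nonzero constant. For a Poisson design with $m$ expected events per period, and an intervention that multiplies the intensity by $\nu>0$, we have
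\[
\Lambda(u)=m(\nu^u-u\nu+u-1),\qquad\phi(u)=m(u\nu^u\log\nu-\nu^u+1).
\]
The result is asymptotic, but it offers a rough guide. With $m=5$ and $T=469$, the threshold $\log T/\phi(1)$ is about 13 periods for a reduction to three events per period, and under 3 periods for a reduction to one.

\section{Concluding Remarks}

Leaving carryover unrestricted does not prevent valid inference for multi-period interventions, but it limits their length to the order of $\log T$. Within that limit, the variance can be bounded from the data. For long interventions under bounded overlap, a one-step modification of the weights is asymptotically minimax. Uniform guarantees for longer interventions require some restriction on the potential outcomes.

Some questions remain open. For fixed $M\ge2$, we have located the minimax constant only within the additive gap of Corollary~\ref{cor}(c), and Proposition~\ref{prop:fixed} rules out the most natural formula. Our lower bounds concern average outcomes; the exact constant for an effect may depend on how the two interventions overlap. We have also treated the propensity score as known, as in the theorem we set out to improve. Extending these results to estimated scores and stabilized weights would be useful for observational studies.

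\appendix
\section{Theoretical Proofs}
\label{app}

We use two standard results about martingale differences $X_j$. The first is the inequality of \citet{vbe}: $E|\sum_jX_j|^q\le2\sum_jE|X_j|^q$ for $1\le q\le2$. The second is the martingale central limit theorem \citep[Corollary~3.1]{hh}: for an array with $\sum_jE_{j-1}X_j^2\pto1$ and $\sum_jE|X_j|^r\to0$ for some $r>2$, we have $\sum_jX_j\dto N(0,1)$.

\subsection{A lemma on overlapping products}

Consider any filtration $(\F_j)_{j=0}^T$. For $M\le t\le T$, suppose that
\[
Z_t=\rho_t^{(1)}y_t^{(1)}+\rho_t^{(2)}y_t^{(2)},\qquad\rho_t^{(i)}=\prod_{j=t-M+1}^tL^{(i)}_{t,j}.
\]
Each $y_t^{(i)}$ is $\F_t$-measurable and bounded by one in absolute value. Each factor $L=L^{(i)}_{t,j}$ is nonnegative and $\F_j$-measurable, with $E_{j-1}L=1$ and $E_{j-1}L^r\le\kappa$. Define $D_j$ and $V$ by \eqref{eq:DV}, and let
\[
H=\sum_{|s-t|<M}Z_sZ_t,\qquad G=\sum_{|s-t|<M}(E_{\max(s,t)-M}Z_s)(E_{\max(s,t)-M}Z_t).
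\]
Put $q=r/2$. Below, $C$ denotes constants depending only on $r$ and $\kappa$.

\begin{lemma}\label{lem}
We have $\sum_t(Z_t-E_{t-M}Z_t)=\sum_jD_j$, and
\[
E|D_j|^r\le C\kappa^M,\qquad E|G|\le8MT,\qquad E|H-G-V|^q\le CT\kappa^M .
\]
\end{lemma}

\begin{proof}
Write $\Delta_j=E_j-E_{j-1}$. The identity follows by summing $Z_t-E_{t-M}Z_t=\sum_{j=t-M+1}^t\Delta_jZ_t$ over $t$. Since each factor has conditional mean one,
\begin{equation}
|E_jZ_t|\le\sum_{i=1}^2\ \prod_{l=t-M+1}^{\min(j,t)}L^{(i)}_{t,l}\qquad(j\ge t-M). \label{eq:envelope}
\end{equation}
Hence $\|\Delta_jZ_t\|_r\le4\kappa^{(j-t+M)/r}$ for $t-M<j\le t$. Summing this geometric series bounds $D_j$. In each term of $G$, one factor is at most 2 in absolute value and the other has absolute mean at most 2. There are fewer than $2MT$ terms, which bounds $E|G|$.

\emph{A martingale representation.} Fix $s\le t<s+M$, and let $X_j^{st}=X_j^{ts}=(E_jZ_s)(E_jZ_t)$. Then $E_{j-1}X_j^{st}-X_{j-1}^{st}=E_{j-1}(\Delta_jZ_s\,\Delta_jZ_t)$. Telescoping gives
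\[
Z_sZ_t-X^{st}_{t-M}=\sum_{j=t-M+1}^t(X_j^{st}-E_{j-1}X_j^{st})+\sum_{j=t-M+1}^tE_{j-1}(\Delta_jZ_s\,\Delta_jZ_t).
\]
In the last sum the terms with $j>s$ vanish. The remaining indices are exactly those with $s,t\in[j,j+M-1]$. Summing over all ordered pairs with $|s-t|<M$, we obtain
\begin{equation}
H-G-V=\sum_{j=1}^T(X_j-E_{j-1}X_j),\qquad X_j=\sum_{\substack{|s-t|<M\\ j\le\max(s,t)<j+M}}X_j^{st}. \label{eq:rep}
\end{equation}

\emph{The size of the increments.} Let $\zeta=(q-1)/(r-1)$, so that $1-2\zeta=1/(r-1)>0$. H\"older's inequality gives $E_{j-1}L^q\le\kappa^\zeta$ for one factor at time $j$. The Cauchy--Schwarz inequality gives $E_{j-1}(L\widetilde L)^q\le\kappa$ for two factors at time $j$.

For a term of $X_j$ with $s\le t$, put $d=t-s$ and $k=t-j$. By \eqref{eq:envelope}, $|X_j^{st}|$ is bounded by a sum of four products. In each product, $M-\max(d,k)$ times carry two factors, and $d+\max(d-k,0)\le2\max(d,k)$ times carry one. Conditioning backward in time, its $q$th moment is at most
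\[
\kappa^{M-\max(d,k)+2\zeta\max(d,k)}=\kappa^{M-\max(d,k)/(r-1)}.
\]
Minkowski's inequality now gives
\[
\|X_j\|_q\le8\kappa^{M/q}\sum_{d,k\ge0}\kappa^{-\max(d,k)/\{q(r-1)\}}\le C\kappa^{M/q}.
\]
The von Bahr--Esseen inequality applied to \eqref{eq:rep} completes the proof.
\end{proof}

\subsection{Proofs: Inference for the IPW estimator}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide the counts and $s_T$ by $\bar y$, so that $0\le N_t\le1$. Lemma~\ref{lem} applies, and
\[
G=\sum_t\vartheta_t^2+2\sum_{0<t-s<M}\vartheta_t\,E_{t-M}Z_s .
\]

\emph{Part (a).} For the average outcome, $\widehat V=H$ and every term of $G$ is nonnegative. We take $U=G$.

For the effect, take $U=G+\sum_{0<t-s<M}E_{t-M}C_{st}$. Write $\theta_t'=\theta_t(F')$ and $\theta_t''=\theta_t(F'')$. Since the counts are nonnegative,
\[
-2\vartheta_tE_{t-M}Z_s\le2\theta_t''E_{t-M}(\rho_s'N_s)+2\theta_t'E_{t-M}(\rho_s''N_s).
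\]
We have $2\theta_t''N_s\le(\theta_t'')^2+N_s^2$ and $E_{t-M}\rho_s'=\rho'_{s|t}$. Jensen's inequality under the intervention gives $(\theta_t'')^2\le E_{t-M}(\rho_t''N_t^2)$. Therefore
\[
2\theta_t''E_{t-M}(\rho_s'N_s)\le E_{t-M}\big(\rho'_{s|t}\,\rho_t''N_t^2+\rho_s'N_s^2\big).
\]
Adding the symmetric inequality gives $-2\vartheta_tE_{t-M}Z_s\le E_{t-M}C_{st}$, so $U\ge0$. Also $|\vartheta_t|\le1$, $E|Z_s|\le2$ and $EC_{st}\le4$, so $EU\le n\{1+8(M-1)\}\le8MT$.

It remains to bound
\[
\widehat V-V-U=(H-G-V)+\sum_{0<t-s<M}(C_{st}-E_{t-M}C_{st}).
\]
Each of the four terms of $C_{st}$ contains at most $2M$ likelihood ratios, all at distinct times. Thus $\|C_{st}\|_q\le4\kappa^{2\zeta M/q}$. Split the last sum according to $t-s$ and the residue of $t$ modulo $M$. This gives at most $M^2$ sums of martingale differences. Their total $L^q$ norm is at most $CM^2T^{1/q}\kappa^{2\zeta M/q}$, which is at most $C(T\kappa^M)^{1/q}$ because $2\zeta<1$ and $\kappa>1$. Lemma~\ref{lem} handles the other term.

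\emph{Part (b).} Lemma~\ref{lem} and \eqref{eq:lyap} give $\sum_jE|D_j/s_T|^r\to0$, so the martingale central limit theorem applies. By part (a), $\widehat V/s_T^2=1+U/s_T^2+o_p(1)$ with $U\ge0$. If $MT=o(s_T^2)$, then $U/s_T^2\pto0$. The coverage statements follow.

\emph{Part (c).} Let $S=\sum_jD_j$ and $Q=\frac13\sum_jD_j^2+\frac23V$. We use the inequality $\exp(x-x^2/6)\le1+x+x^2/3$ of \citet{delyon}. It holds because the logarithm of the right side divided by the left vanishes at zero and has derivative $x^3/(9+9x+3x^2)$. For real $\lambda$, it gives
\[
E_{j-1}\exp(\lambda D_j-\lambda^2D_j^2/6)\le\exp(\lambda^2E_{j-1}D_j^2/3),
\]
and hence $E\exp(\lambda S-\lambda^2Q/2)\le1$. Integrating $\lambda$ against $N(0,s_T^{-2})$ yields
\[
E\left[(1+Q/s_T^2)^{-1/2}\exp\left\{\frac{S^2}{2(Q+s_T^2)}\right\}\right]\le1 .
\]
Put $b_\alpha(x)=x\log(x/\alpha^2)$, which is increasing for $x\ge1$. By Markov's inequality, for every $\alpha'\in(0,1)$,
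\begin{equation}
P\{S^2\ge s_T^2\,b_{\alpha'}(1+Q/s_T^2)\}\le\alpha'. \label{eq:mix}
\end{equation}
The von Bahr--Esseen inequality and Lemma~\ref{lem} give $E|Q-V|^q\le CT\kappa^M$. Together with part (a), this shows that $P(Q\le\widehat V_++\varepsilon s_T^2)\to1$ for each $\varepsilon>0$.

Fix $\alpha'\in(\alpha,1)$. For $x\ge1$ and $\varepsilon\le1$,
\[
b_{\alpha'}(x+\varepsilon)-b_{\alpha'}(x)\le2\varepsilon x\{1+\log(1/\alpha')\},\qquad b_\alpha(x)-b_{\alpha'}(x)=2x\log(\alpha'/\alpha).
\]
Thus, for small $\varepsilon$, we have $b_{\alpha'}(x+\varepsilon)\le b_\alpha(x)$ for all $x\ge1$. Taking $x=1+\widehat V_+/s_T^2$ in this inequality and using \eqref{eq:mix}, the interval fails with probability at most $\alpha'+o(1)$. Let $\alpha'\downarrow\alpha$.

\emph{Bounded overlap.} Take $r=4$ and $\kappa=\Gamma^3$. Then $T\kappa^M/s_T^4=\Gamma^M/T$. Since $E_{j-1}L_j^2\le\Gamma$, the bound \eqref{eq:envelope} gives $\|D_j\|_2\le4\sum_{k=1}^M\Gamma^{k/2}$. Hence $EV=O(T\Gamma^M)$, and part (a) gives $\widehat V=O_p(s_T^2)$. This proves the claim about the length.
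\end{proof}

\subsection{Proofs: The look-ahead estimator}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Generate the $A_j$ and $\epsilon_t$ from independent uniform variables. Let $\G_j$ contain the treatments and these uniforms through time $j$. Since $E(A_j\mid\G_{j-1})=E_{j-1}L_j/\Gamma=1/\Gamma$, the $A_j$ are independent Bernoulli variables. In particular, $EI_t=1/c$.

Put $\widetilde Z_t=cI_t\epsilon_t$ and $\mu_t=(\theta_t-\sigma)/\sigma\in[-1,1]$. Averaging over the uniforms at times $t-M+1,\dots,t+1$ turns $\widetilde Z_t$ into
\[
\rho_t\,\frac{\Gamma-L_{t+1}}{\Gamma-1}\,\frac{N_t-\sigma}\sigma .
\]
It follows that $E(\widetilde\theta\mid\F_T)=\LA$ and $E(\widetilde Z_t\mid\G_{t-M})=\mu_t$. The essential property of the indicators is
\begin{equation}
I_sI_t=0\qquad\text{for }1\le t-s\le M, \label{eq:disjoint}
\end{equation}
because $I_s$ requires $A_{s+1}=0$ and $I_t$ requires $A_{s+1}=1$.

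\emph{Part (a).} The first inequality is Jensen's, as $\theta$ is $\F_T$-measurable. Let $u_t=\widetilde Z_t-\mu_t$, so that $\widetilde\theta-\theta=\sigma n^{-1}\sum_tu_t$. We have $Eu_t^2\le E\widetilde Z_t^2=c$. If $t-s>M$, then $u_s$ is $\G_{t-M}$-measurable and $Eu_su_t=0$. If $1\le t-s\le M$, then $\mu_s$ is $\G_{t-M}$-measurable, and \eqref{eq:disjoint} gives
\[
Eu_su_t=E\widetilde Z_su_t=-E\widetilde Z_s\mu_t\le E|\widetilde Z_s|=1 .
\]
Therefore $E(\sum_tu_t)^2\le n(c+2M)$.

\emph{Part (b).} Take any sequence of admissible designs and potential outcomes. Apply Lemma~\ref{lem} to the filtration $(\G_j)_{j=0}^{T+1}$ with windows of length $M+1$, placing $\widetilde Z_t$ at time $t+1$. Its factors are $\Gamma A_{t-M+1},\dots,\Gamma A_t$ and $1$, and its outcome is $\epsilon_t(1-A_{t+1})\Gamma/(\Gamma-1)$. This outcome is bounded by a fixed constant, and the moment condition holds with $r=4$ and $\kappa=\Gamma^3$.

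By \eqref{eq:disjoint}, $H=c^2\sum_tI_t$. Two distinct indicators are either disjoint or independent, so $\mathrm{Var}(\sum_tI_t)\le n/c$. Since $n/c\to\infty$, we get $H/(nc)\pto1$. The lemma also gives
\[
\frac{E|G|}{nc}=O\Big(\frac M{\Gamma^M}\Big),\qquad
\frac{E|H-G-V|^2+\sum_jED_j^4}{(nc)^2}=O\Big(\frac{\Gamma^M}T\Big).
\]
Hence $V/(nc)\pto1$, and $\sum_tu_t/\sqrt{nc}\dto N(0,1)$. The convergence is uniform in $x$ because $\Phi$ is continuous. It is uniform over designs and potential outcomes because the sequence was arbitrary.
\end{proof}

\subsection{Proofs: The lower bounds}

We place priors on the potential outcomes, independently of the treatments, and bound the worst-case risk by the average risk. Covariates are constant. Each outcome is either empty or a fixed set of $\bar y$ points in $B$, and we code these as $-1$ and $+1$. As before, $\mu_t=(\theta_t-\sigma)/\sigma$. We also write $\bar\mu=n^{-1}\sum_t\mu_t$ and $\widehat\mu=(\widehat\theta-\sigma)/\sigma$.

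Under a restriction design, let $A_j=1\{W_j\in\A\}$. Define a counter by $k_0=0$ and
\[
k_j=\begin{cases}(k_{j-1}+1)\bmod M,&A_j=1,\\0,&A_j=0.\end{cases}
\]
Say that a \emph{block is completed} at time $j$ if $A_j=1$ and $k_{j-1}=M-1$. Let $K_j$ be the number of blocks completed by time $j$. These definitions apply to every treatment path.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The number of blocks.} We use the gambling martingale of \citet{li}. Let $R_j=\sum_{i=1}^{k_j}\Gamma^i$. Then
\[
R_j+v(K_j-K_{j-1})=\Gamma A_j(1+R_{j-1}),
\]
so $R_j+vK_j-j$ is a martingale with mean zero. In particular, $EK_T\le T/v$. Since $P(k_j\ge i)\le\Gamma^{-i}$, we have $\|1+R_j\|_2\le\sum_{i<M}\Gamma^{i/2}$. The martingale thus has variance $O(T\Gamma^M)$ at time $T$. By Chebyshev's inequality, for every $\varepsilon>0$,
\begin{equation}
P\{K_T>(1+\varepsilon)T/v\}\to0\qquad\text{if }\Gamma^M=o(T). \label{eq:K}
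\end{equation}

\emph{The potential outcomes.} Partition the space of treatment patterns into finitely many cells $P_i$, and put $a_P^2=\sum_iF(P_i)^2$. Along a refining sequence of partitions that separates points, $a_P^2$ decreases to the $F\otimes F$-measure of the diagonal, which is $a^2$.

Given $\mu\in[-1,1]$, draw independent signs $\epsilon_{j,i}$ with mean $\mu$, one for each time and cell. On any path, let the outcome at time $t$ be $\epsilon_{j,i}$, where $j\le t$ is the most recent completion time and $w_j\in P_i$. Before the first completion, let it be $-1$. Given the treatments, the data reveal exactly $K_T$ independent signs with mean $\mu$. The distribution of the treatments does not involve $\mu$.

Under the intervention, all treatments in $(t-M,t]$ lie in $\A$. Exactly one block is then completed in that window, at time $j(t)=t-k_{t-M}$. Hence $\mu_t=\sum_iF(P_i)\epsilon_{j(t),i}$. Given $\mu$ and the treatments, these variables have mean $\mu$ and variance at most $a_P^2$, and they are independent for distinct values of $j(t)$. If $t<t'$ and $j(t)=j(t')$, then $k_{t'-M}\ge t'-t$, which has probability at most $\Gamma^{-(t'-t)}$. Therefore, for every $\mu$,
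\begin{equation}
E(\bar\mu-\mu)^2\le\frac{a_P^2}n\,\frac{\Gamma+1}{\Gamma-1}. \label{eq:close}
\end{equation}

\emph{Part (a).} Following \citet{hl}, give $(1+\mu)/2$ the $\mathrm{Beta}(b/2,b/2)$ prior, here with $b=\sqrt{T/v}$. The Bayes risk for $\mu$ from $k$ independent signs is $b/\{(b+1)(b+k)\}$. This is convex and decreasing in $k$, and $EK_T\le b^2$. Thus every estimator satisfies $E(\widehat\mu-\mu)^2\ge(1+b)^{-2}$. Combine this with \eqref{eq:close} by the triangle inequality in $L^2$, and let $a_P\downarrow a$.

\emph{Part (b).} Fix $\varepsilon>0$ and let $m=\lceil(1+\varepsilon)T/v\rceil$, which tends to infinity. By \eqref{eq:K}, the data can be simulated from $m$ independent signs with mean $\mu$ and independent randomization, except on an event of vanishing probability. Call the resulting estimator $\widehat\mu_m$. Since $v\to\infty$, \eqref{eq:close} gives $\bar\mu-\mu=o_p(\sqrt{v/T})$. Both statements are uniform in $\mu$. Consequently,
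\[
\inf_YP\big(|\widehat\theta-\theta|\le x\sigma\sqrt{v/T}\big)\le\inf_\mu P_\mu\big(\sqrt m\,|\widehat\mu_m-\mu|\le z\big)+o(1),\qquad z=(x+\varepsilon)\sqrt{1+2\varepsilon}.
\]
The local asymptotic minimax theorem \citep[Theorem~8.11]{vdv}, applied at $\mu=0$ with loss $1\{|\cdot|>z\}$, bounds the upper limit of the right side by $2\Phi(z)-1$. Let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Write $p=1/\Gamma$ and fix $\eta\in(0,1/2)$. We perturb the previous construction. Each time $b$ with $k_b=0$ starts an attempt to complete a block at time $b+M$. For each $b$ and each cell, draw independently a Bernoulli$(\eta)$ flag and two signs with mean $\mu$. The attempt uses the flag $f$ of the cell of $w_{b+1}$. Its sign $\epsilon$ is the first sign of that cell if $f=1$, and the second sign of the cell of $w_{b+M}$ if $f=0$.

If the block is completed, the outcome at time $b+M$ is $(1-2f)\epsilon$. In the next $M-1$ periods it is $\epsilon$, for as long as the treatments remain in $\A$. All other outcomes are $-1$. Given $\mu$ and the treatments, the pairs $(f,\epsilon)$ are independent across attempts, and $f$ is independent of $\epsilon$.

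As the partition is refined, $a_P\to0$, and $\mu_t-\mu_t^*\to0$ in $L^2$, where
\[
\mu_t^*=\begin{cases}(1-2\eta)\mu,&k_{t-M}=0,\\ f\epsilon+(1-f)\mu,&k_{t-M}\ge1,\end{cases}
\]
and $(f,\epsilon)$ belongs to the attempt in progress at time $t-M$. The joint law of $\mu$, the data and $\mu^*=n^{-1}\sum_t\mu_t^*$ does not depend on the partition. We may therefore take $\mu^*$ as the target.

A completed block always reveals $(1-2f)\epsilon$. It also reveals $\epsilon$ if $A_{b+M+1}=1$, which has probability $p$. At $\mu=0$, its score for $\mu$ is $\epsilon$ if both are seen, and $(1-2\eta)(1-2f)\epsilon$ otherwise. Let $\ell$ be the total score. The counter is an ergodic finite Markov chain, in which completions have frequency $1/v$ and the state zero has frequency $\Gamma^M/v$. Each block's score has mean zero given the treatments. As $T\to\infty$, uniformly for $|\mu|\le1/2$,
\begin{align*}
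E_\mu\ell^2&=(T/v)\{p+(1-p)(1-2\eta)^2+O(|\mu|)+o(1)\},\\
\partial_\mu E_\mu\mu^*&=1-2\eta\Gamma^M/v+o(1),\\
E_\mu(\mu^*\ell)&=(M-1)\eta\{p-(1-p)(1-2\eta)\}/v+O(|\mu|)+o(1).
\end{align*}
The last line holds because only a block's own $M-1$ terms $f\epsilon+(1-f)\mu$ are correlated with its score.

We conclude with the argument behind the van Trees inequality. Take a smooth prior density $\pi$ supported in $[-h,h]$, $h\le1/2$, with finite Fisher information. Let $\Psi=\pi'(\mu)/\pi(\mu)+\ell$. We may assume that $|\widehat\mu|\le1$. Integration over $\mu$ gives $E(\widehat\mu\Psi)=0$, and hence
\[
E(\widehat\mu-\mu^*)^2\ge\frac{\{E(\mu^*\Psi)\}^2}{E\Psi^2}=\frac{\big[\int\{\partial_\mu E_\mu\mu^*-E_\mu(\mu^*\ell)\}\pi\,d\mu\big]^2}{\int(\pi')^2/\pi\,d\mu+\int E_\mu\ell^2\,\pi\,d\mu}.
\]
Letting $T\to\infty$ and then $h\to0$ gives
\[
\liminf_{T\to\infty}\frac{T\Risk}{\sigma^2}\ge v\,\frac{\big[1-2\eta\Gamma^M/v+(M-1)\eta\{(1-p)(1-2\eta)-p\}/v\big]^2}{p+(1-p)(1-2\eta)^2}.
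\]
At $\eta=0$ the right side equals $v$. Since $(1-p)v=\Gamma^M-1$, its derivative there is $2(M-1)(1-2p)-4$, which is positive by hypothesis.
\end{proof}

\subsection{Proofs: The thresholds for a given design}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Put $g(u)=\{1+\gamma\Lambda(u)\}/u$. Then $g(1)=1$ and $g'(u)=\{\gamma\phi(u)-1\}/u^2$. In particular, $\gamma\phi(1)<1$ implies $\beta>0$. Since $\Lambda\ge0$ on $[1,2]$ and $\Lambda(2)>0$, we also have $\beta<1/2$.

\emph{The upper bound.} Split the IPW error $S=\sum_t(\rho_tN_t-\theta_t)$ according to the residue of $t$ modulo $M$. Each part is a sum of martingale differences. For $1\le u\le2$, the von Bahr--Esseen inequality gives
\begin{equation}
\|S\|_u\le2\bar yM\,\big[2T\exp\{M\Lambda(u)\}\big]^{1/u}=T^{g(u)+o(1)}. \label{eq:Su}
\end{equation}
Dividing by $n$ and minimizing over $u$ proves the upper bound in part (a).

\emph{Part (b).} We have $s_T=T^{g(2)+o(1)}$. If $\gamma\phi(2)<1$, then $g(r)<g(2)$ for some $r\in(2,4]$. This gives \eqref{eq:lyap} with $\kappa=\exp\Lambda(r)$. If $\gamma\phi(2)>1$, then $g(u)<g(2)$ for some $u\in[1,2)$, and \eqref{eq:Su} gives $S/s_T\pto0$.

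\emph{The lower bound.} Let $u$ minimize $g$ on $[1,2]$. Let $J$ be the set of treatment windows whose weight $\rho$ satisfies $|\log\rho-M\Lambda'(u)|\le M^{2/3}$. Under the tilted law with density $L^u\exp\{-\Lambda(u)\}$ relative to $e$, the variable $\log L$ has mean $\Lambda'(u)$ and finite variance. Thus $J$ has probability tending to one under its $M$-fold product. Changing measure, the probabilities of $J$ under the design and the intervention are
\[
p_J=T^{-\gamma\phi(u)+o(1)},\qquad f_J=T^{\gamma\Lambda'(u)-\gamma\phi(u)+o(1)}.
\]

Let $\delta=\frac14\min\{1,(Tp_J)^{-1/2}\}$, and draw independent uniform variables $\xi_t$. Define two priors, indexed by $\pm$, by setting for $t\ge M$
\[
N_t(\bar w_t)=\bar y\cdot1\Big\{\xi_t\le\tfrac12\pm\tfrac\delta2\,1_J(w_{t-M+1},\dots,w_t)\Big\},
\]
and $N_t=0$ for $t<M$. Given the treatments, the observed counts are independent. The Kullback--Leibler divergence between the two laws of the data is at most
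\[
Tp_J\,\delta\log\frac{1+\delta}{1-\delta}\le3Tp_J\delta^2\le\frac3{16}.
\]
By Pinsker's inequality, their total variation distance is less than $1/3$.

Under either prior, $\theta_t$ depends only on $\xi_t$. Hence $\theta$ has mean $\sigma(1\pm\delta f_J)$ and variance at most $\sigma^2/n$. Averaging the absolute error over the two priors gives, for every estimator,
\[
\sup_YE|\widehat\theta-\theta|\ge\tfrac23\sigma\delta f_J-\sigma n^{-1/2}.
\]
As $\beta<1/2$, it suffices to show that $\delta f_J=T^{g(u)-1+o(1)}$. The minimizer falls into one of three cases.
\begin{enumerate}[leftmargin=*]
\item If $u=2$ and $\gamma\phi(2)\le1$, the exponent of $\delta f_J$ is $-\frac12+\gamma\{\Lambda'(2)-\phi(2)/2\}=g(2)-1$.
\item If $1<u<2$, then $\gamma\phi(u)=1$. Thus $\delta=T^{o(1)}$, and the exponent is $\gamma\Lambda'(u)-1=g(u)-1$.
\item If $u=1$ and $\gamma\phi(1)\ge1$, the tilted law is $F$. Thus $f_J\to1$ and $\delta=T^{o(1)}$, so the exponent is $0=g(1)-1$.
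\end{enumerate}
Finally, if $\gamma\phi(1)>1$, we are in the third case and $\delta=1/4$ for large $T$. The risk is then bounded away from zero.
\end{proof}

\end{document}
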